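\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Defects in the random quantum Ising chain]
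{On the density of defects after a slow quench of the random quantum Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transverse-field Ising chain with i.i.d.\ couplings and fields,
driven through its critical point at a speed of order $1/\tau$. Without
disorder, the density of kinks left behind is of order $\tau^{-1/2}$.
Dziarmaga, and Caneva, Fazio and Santoro, predicted that disorder replaces this
Kibble--Zurek power law by $(\ln\tau)^{-2}$. We prove the prediction, with upper
and lower bounds that match up to a constant factor. The result holds for every
strength of the disorder, for a large class of schedules, and for all chains
longer than a constant times $(\ln\tau)^2$. The proof rests on a decomposition of
a random potential into valleys whose depth depends on the time scale.
\end{abstract}

\maketitle

\section{Introduction and results}
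\label{s_intro}

Our environment is a sequence $\omega=((J_x,h_x),\,x\in\Z)$ of independent and
identically distributed pairs in $(0,1]^2$. Its law is $\PP$, with expectation
$\EE$. Given $\omega$, $N\geq2$ and $s\in[0,1]$, the \emph{random quantum Ising
chain} is the operator
\[
 \HH(s)=-\frac s2\sum_{x=0}^{N-2}J_xZ_xZ_{x+1}-\frac{1-s}2\sum_{x=0}^{N-1}h_xX_x
\]
on $(\mathbb C^2)^{\otimes N}$, where $X_x,Y_x,Z_x$ are the Pauli matrices at the
site $x$. We make two hypotheses. The first is that
\begin{equation}
\label{moment}
 \EE\bigl[J_0^{-\epsilon_0}+h_0^{-\epsilon_0}\bigr]<\infty
 \quad\text{for some }\epsilon_0>0,
\end{equation}
and the second is that disorder is present:
\begin{equation}
\label{disorder}
 \sigma^2:=\operatorname{Var}\ln(J_0/h_0)>0.
\end{equation}
For example, the couplings $J_x$ may be uniform on $(0,1]$, and the fields $h_x$
may be constant, or uniform and independent of the couplings. Set
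\[
 \delta=\delta(s):=\ln\frac{s}{1-s}+\EE[\ln(J_0/h_0)]\in[-\infty,\infty].
\]
The zero $s_c$ of this function is the critical point \cite{Pfeuty}. It separates
the paramagnetic phase $s<s_c$ from the ferromagnetic phase $s>s_c$.

We now let $s$ vary slowly. For $\tau,\Lambda\geq1$, a
\emph{$(\tau,\Lambda)$-schedule} is a nondecreasing $C^2$ function
$s:[0,t_f]\to[0,1]$, $t_f<\infty$, with $s(0)\leq s_c-1/\Lambda$ and $s(t_f)=1$,
which spends a time at most $\Lambda\tau$ in $[s_c-1/\Lambda,1]$ and satisfies
\begin{equation}
\label{schedule}
 \max_t\dot s(t)\leq\frac\Lambda\tau,\qquad
 \int_0^{t_f}|\ddot s(t)|\,dt\leq\frac\Lambda\tau .
\end{equation}
There are two standard examples.
\begin{itemize}
\item \emph{Quantum annealing} \cite{KN}: $s(t)=t/\tau$. More generally, one may
take $s(t)=s_1(t/\tau)$ for a fixed nondecreasing $C^2$ map $s_1$ of $[0,1]$ onto
itself.
\item The \emph{linear ramp}: the Hamiltonian is
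$-\frac12\sum J_xZ_xZ_{x+1}-\frac g2\sum h_xX_x$, and $g$ decreases at speed
$1/\tau$ from a value $g_0$ in the paramagnetic phase to $0$. Putting
$s=1/(1+g)$ and changing time, we get the schedule $\dot s=s^3/\tau$. One value
of $\Lambda$ works for all large $g_0$, so our bounds are uniform as
$g_0\to\infty$.
\end{itemize}
Let $\Psi(t)$ solve $i\dot\Psi=\HH(s(t))\Psi$, starting from the ground state of
$\HH(s(0))$. In a ground state of $\HH(1)$ all the spins $Z_x$ agree. The failure
to reach such a state is measured by the \emph{number of kinks}
\[
 \NN:=\sum_{x=0}^{N-2}k_x,\qquad
 k_x:=\frac12\bigl(1-\langle\Psi(t_f),Z_xZ_{x+1}\Psi(t_f)\rangle\bigr).
\]

In the homogeneous chain, the density of kinks after a linear ramp is of order
$\tau^{-1/2}$ \cite{ZDZ,Dz05}. This is the basic solvable example of the
Kibble--Zurek mechanism. For the random chain, Dziarmaga \cite{Dz06} predicted
that the density depends on $\tau$ only logarithmically. Caneva, Fazio and
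Santoro \cite{CFS} proposed the law $(\ln\tau)^{-2}$ and supported it by
simulations. Both works rely on Fisher's renormalization picture
\cite{Fisher,FY}, combined with a freezing or Landau--Zener approximation.

The rigorous results that we know in this area are of a different kind. Several
concern a fixed Hamiltonian or potential: the small eigenvalues of Sinai's walk
\cite{BF}, Dyson's singularity of the density of states \cite{Dyson,KV}, the
renormalization of a Brownian potential \cite{Cheliotis}, and a continuum limit
of the related McCoy--Wu model \cite{CGG}. There are also adiabatic theorems
without a spectral gap \cite{AE}, and a local adiabatic theorem for localized
systems \cite{DEF}. They do not give the number of excitations created at a
critical point. To our knowledge, neither half of the predicted law has been
proved. Our main result gives both.

\begin{theorem}
\label{t_mean}
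{\bf Number of kinks, mean.} Assume \eqref{moment} and \eqref{disorder}, and fix
$\Lambda$. There are $\gamma_0\geq1$ and $\tau_0$ such that, for all
$\tau\geq\tau_0$, all $(\tau,\Lambda)$-schedules and all
$N\geq\gamma_0(\ln\tau)^2$,
\[
 \frac1{\gamma_0}\,\frac{N}{(\ln\tau)^2}\leq\EE[\NN]
 \leq\gamma_0\,\frac{N}{(\ln\tau)^2}.
\]
\end{theorem}

Thus there is no correction in $\ln\ln\tau$, and slowing down near $s_c$ by
choosing another profile $s_1$ does not change the order. The theorem also
locates the annealing time of a finite chain. For each $k$ there is $c_k>0$ such
that $\EE[\NN]\geq k$ whenever $\tau_0\leq\tau\leq\exp(c_k\sqrt N)$, while
$\EE[\NN]\leq\gamma_0^2$ for $\tau=\exp(\sqrt{N/\gamma_0})$ and $N$ large.

In a long chain, the same law holds for a typical environment.

\begin{theorem}
\label{t_as}
{\bf Density of kinks, almost sure.} Assume \eqref{moment} and
\eqref{disorder}. For each $(\tau,\Lambda)$-schedule, $\NN/N$ converges
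$\PP$-a.s.\ to a constant $d$ as $N\to\infty$. If $\tau\geq\tau_0$, then
\[
 \gamma_0^{-1}(\ln\tau)^{-2}\leq d\leq\gamma_0(\ln\tau)^{-2}.
\]
\end{theorem}

The \emph{residual energy} $\mathcal E:=\sum_xJ_xk_x$ is the amount by which the
final energy exceeds the ground state energy of $\HH(1)$. It also decays
logarithmically.

\begin{corollary}
\label{c_energy}
{\bf Residual energy.} In the setting of Theorem~\ref{t_mean}, suppose that
$\PP[J_0\leq u]=O(u^\mu)$ as $u\to0$, with $\mu>0$. Then, for some $c>0$,
\[
 cN(\ln\tau)^{-2-2/\mu}\leq\EE[\mathcal E]\leq\gamma_0N(\ln\tau)^{-2}.
\]
If $J_0$ is bounded away from $0$, then $\EE[\mathcal E]$ is of order
$N(\ln\tau)^{-2}$.
\end{corollary}

Two finer questions remain open. We do not show that $d\,(\ln\tau)^2$ has a
limit. Also, for uniform couplings Corollary~\ref{c_energy} only places the
exponent of the residual energy between $2$ and $4$; the simulations of
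\cite{CFS} give about $3.4$.

The starting idea comes from the work of Fribergh, Gantert and Popov \cite{FGP}
on the slowdown of random walks in random environment. They cut the potential
into valleys, at a depth proportional to the logarithm of the observation time.
They show that the time scale of a valley is the exponential of its depth, up to
a polynomial in its width \cite[Section~4]{FGP}, and then they count the deep
valleys \cite[Section~3]{FGP}. The Ising chain has a potential too (its link with
random walks is well known, see \cite{IR}), but here the drift $\delta$ changes
sign during the experiment. So we need a count that is uniform in the drift, and
we need to control the valleys that appear and disappear. The second task is done
by an exact sum rule, Lemma~\ref{l_sumrule}.

Section~\ref{s_notation} reduces the problem to a tridiagonal matrix and
introduces the potential. Section~\ref{s_env} counts the valleys and constructs
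special ones. Section~\ref{s_confine} shows that each special valley traps an
excitation, and Section~\ref{s_levels} bounds the number of excitations created
in any part of the schedule. Theorem~\ref{t_mean} is proved in
Section~\ref{s_mean}, and the other two results in Section~\ref{s_as}. The
constants $\gamma_0,\gamma_1,\dots$ keep their values, whereas $c$ and $C$ may
change from line to line. All of them are positive and depend only on $\PP$ and
$\Lambda$. We abbreviate
\[
 \Gamma:=\ln\tau .
\]

\section{Notation and some basic facts}
\label{s_notation}

For a matrix, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator,
Hilbert--Schmidt and trace norms. For a vector, $\|\cdot\|$ is the Euclidean
norm.

We first recall the Jordan--Wigner transformation \cite{LSM}. The operators
\[
 \bc_{2x}=X_0\cdots X_{x-1}Z_x,\qquad \bc_{2x+1}=X_0\cdots X_{x-1}Y_x
\]
are anticommuting self-adjoint involutions. They satisfy
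$X_x=i\bc_{2x}\bc_{2x+1}$ and $Z_xZ_{x+1}=i\bc_{2x+1}\bc_{2x+2}$. Hence
$\HH(s)=-\frac i2\sum_mw_m\bc_m\bc_{m+1}$, with
\[
 w_{2x}=(1-s)h_x,\qquad w_{2x+1}=sJ_x .
\]
We call $0,\dots,2N-1$ the \emph{vertices}; the site $x$ consists of the vertices
$2x$ and $2x+1$. Let $\sH=\sH(s)$ be the symmetric matrix on the vertices whose
only nonzero entries are $\sH_{m,m+1}=\sH_{m+1,m}=w_m$. Its eigenvalues are
called \emph{levels}. They are symmetric about $0$, since changing the sign of
the odd coordinates turns $\sH$ into $-\sH$. Note that $\sH$ is affine in $s$,
that $\|\sH\|,\|\partial_s\sH\|\leq2$, and that $\sH$ is invertible for $s<1$.

Let $U(t)$ solve $i\dot U=\sH(s(t))U$, $U(0)=1$. With the convention $\sgn0=0$,
put
\[
 \Sigma(t):=U(t)^*\sgn\bigl(\sH(s(t))\bigr)U(t).
\]

\begin{lemma}
\label{l_reduction}
We have $8\NN+2=\|\Sigma(0)-\Sigma(t_f)\|_2^2$.
\end{lemma}

\begin{proof}
The operators $\bb_m=(-i)^m\bc_m$ satisfy
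\[
 [\HH,\bb_m]=-\sum_n\sH_{mn}\bb_n,\qquad
 \bb_m\bb_n^*+\bb_n^*\bb_m=2\cdot\mathbf 1_{m=n}.
\]
So the Hermitian matrix
$S_{mn}(t)=\langle\Psi(t),\bb_m\bb_n^*\Psi(t)\rangle-\mathbf 1_{m=n}$ evolves as
$S(t)=U(t)S(0)U(t)^*$. If $\phi$ is a real eigenvector of $\sH(s(0))$ with level
$\lambda$, then $\sum_m\phi(m)\bb_m$ lowers the energy by $\lambda$. This operator
annihilates the ground state if $\lambda>0$, and its adjoint does if $\lambda<0$.
Therefore $S(0)=\sgn\sH(s(0))$.

The matrix $\sgn\sH(1)$ has the entry $1$ at $(2x+1,2x+2)$ and $(2x+2,2x+1)$ for
$0\leq x\leq N-2$, and zeros elsewhere. Also, $S_{2x+1,2x+2}(t_f)=1-2k_x$. Thus
\[
 \|S(t_f)-\sgn\sH(1)\|_2^2=2N+2(N-1)-4\sum_x(1-2k_x)=2+8\NN .
\]
It remains to conjugate by $U(t_f)$.
\end{proof}

Put $\xi_x=\ln(J_x/h_x)-\EE[\ln(J_0/h_0)]$. The \emph{potential} is the random
walk on $\Z$ defined by
\[
 V(0)=0,\qquad V(x+1)-V(x)=\ln\frac{w_{2x+1}}{w_{2x}}=\xi_x+\delta .
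\]
We write $V^0$ for the potential at $\delta=0$, so that $V(x)=V^0(x)+\delta x$.
Although we do not need it, let us state the link with \cite{FGP}. On the even
vertices, $-\sH^2$ is conjugate to the generator of a walk in random environment
with reversible measure $e^{-2V}$, killed at the right end.

The \emph{depth} of an interval $I$ of sites is
\[
 D(I):=\max\{V(z)-V(x):\ x,z\in I,\ x\leq z\}.
\]
Let $\sH_I$ be the restriction of $\sH$ to the vertices of $I$. Solving the
two-term recursion for its inverse, we find
\begin{equation}
\label{inverse}
 \sH_I^{-1}(2x,2z+1)=\frac{(-1)^{z-x}}{w_{2z}}\prod_{j=x}^{z-1}
 \frac{w_{2j+1}}{w_{2j}}=\frac{(-1)^{z-x}}{w_{2z}}\,e^{V(z)-V(x)}
\end{equation}
for $x\leq z$ in $I$. Apart from these entries and their transposes, the inverse
vanishes. Since $w_m\leq1$, it follows that
\begin{equation}
\label{depth}
 e^{D(I)}\leq\|\sH_I^{-1}\|\leq\frac{|I|\,e^{D(I)}}{\min_{x\in I}w_{2x}} .
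\end{equation}
This is our counterpart of the confinement bounds of \cite{FGP}.

The reflection $m\mapsto-m$ preserves the parity of vertices. It exchanges the
two families of weights $w_m$ and turns $V(x)$ into $V(-x)$. So a segment which
runs from an odd vertex $2x_1+1$ to an even vertex $2x_2$ also obeys
\eqref{depth}, with the weights $w_{2x+1}$ in the denominator and with the
largest \emph{decrease} of $V$ on $[x_1+1,x_2]$ in place of the depth.

Finally, we use the following form of interlacing.

\begin{lemma}
\label{l_delete}
Suppose that deleting $k$ rows and the corresponding columns of a symmetric
matrix $\mathsf A$ leaves a matrix $\mathsf A_0$ with
$\|\mathsf A_0^{-1}\|<1/y$. Then $\mathsf A$ has at most $k$ eigenvalues in
$[-y,y]$.
\end{lemma}

\begin{proof}
Otherwise the spectral subspace of $[-y,y]$ contains a vector $v\neq0$ which
vanishes at the deleted indices, and then
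$\|\mathsf A_0v\|\leq\|\mathsf Av\|\leq y\|v\|$.
\end{proof}

\section{Estimates on the potential}
\label{s_env}

\subsection{Counting valleys and small levels}

By \eqref{moment}, there is $\gamma_1>0$ such that
$\EE[e^{u\xi_0}]\leq e^{u^2/(2\gamma_1)}$ for $|u|\leq\gamma_1$. Set
$\bar\delta=|\delta|\wedge1$ and $\theta=\gamma_1\bar\delta$. Then
\begin{equation}
\label{expmom}
 \EE\bigl[e^{\theta(\pm\xi_0-\bar\delta)}\bigr]\leq e^{-\theta^2/(2\gamma_1)}
 \leq1 .
\end{equation}
Given $L>0$, define $K_0=0$ and
\[
 K_{i+1}=\min\Bigl\{z>K_i:\ V(z)-\min_{K_i\leq x\leq z}V(x)\geq L/2\Bigr\}.
\]
The intervals $[K_i,K_{i+1})$ are the \emph{valleys} at scale $L$. Each has depth
less than $L/2$.

\begin{lemma}
\label{l_valleys}
For $-1\leq\delta\leq0$,
\[
 \EE\bigl[\card\{i\geq1:K_i\leq N\}\bigr]\leq CNL^{-2}e^{-\theta L/4}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(u)=\int_0^u(u-r)e^{\theta r}dr$. This function is nonnegative on
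$\R$ and increasing on $[0,\infty)$. If $\theta>0$, it equals
$\theta^{-2}(e^{\theta u}-1-\theta u)$, and \eqref{expmom} gives
\[
 \EE[\varphi(u+\xi_0+\delta)]-\varphi(u)\leq|\delta|/\theta=1/\gamma_1 .
\]
If $\theta=0$, the left-hand side equals $\sigma^2/2$.

For $z\in[K_i,K_{i+1})$, put $\zeta_z=V(z)-\min_{K_i\leq x\leq z}V(x)$. If $z+1$
is one of the $K_i$, then $\zeta_z+\xi_z+\delta\geq L/2$ and $\zeta_{z+1}=0$.
Otherwise $\zeta_{z+1}=(\zeta_z+\xi_z+\delta)^+$. In both cases
\[
 \varphi(\zeta_{z+1})+\varphi(L/2)\,\mathbf 1\{z+1=K_i\text{ for some }i\}
 \leq\varphi(\zeta_z+\xi_z+\delta).
\]
Take expectations, using that $\xi_z$ is independent of $\zeta_z$, and sum over
$0\leq z<N$. The lemma follows, because
$\varphi(L/2)\geq L^2e^{\theta L/4}/32$.
\end{proof}

Let $n_s[y_1,y_2]$ be the number of levels of $\sH(s)$ whose modulus lies in
$[y_1,y_2]$.

\begin{proposition}
\label{p_count}
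There are $\gamma_2,\gamma_3>0$ such that, for all large $L$, all $N\geq L^2$ and
all $s\in[0,1]$,
\begin{align}
 \EE\,n_s[0,e^{-L}]&\leq2+\gamma_2NL^{-2}e^{-\gamma_3\bar\delta L},
 \label{count1}\\
 \EE\,n_s[e^{-3L},e^{-L}]&\leq\gamma_2NL^{-2}e^{-\gamma_3\bar\delta L}.
 \label{count2}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $\delta\leq0$. Construct the valleys for the drift
$-\bar\delta$; their depths for the drift $\delta$ can only be smaller. Delete the
sites $K_i$ with $i\geq1$, the sites with $h_x<e^{-L/4}$, and the positive
multiples of $\lceil e^{L/8}\rceil$. By Lemma~\ref{l_valleys} and \eqref{moment},
the mean number of deleted sites is at most
\[
 CN\bigl(L^{-2}e^{-\theta L/4}+e^{-\epsilon_0L/4}+e^{-L/8}\bigr)
 \leq CNL^{-2}e^{-c\bar\delta L}.
\]
For each remaining interval $I$, \eqref{depth} gives
$\|\sH_I^{-1}\|\leq2e^{7L/8}/(1-s_c)<e^L$. Both claims now follow from
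Lemma~\ref{l_delete}.

Let $\delta>0$. Delete the vertices $0$ and $2N-1$ and reflect the rest. We obtain
a matrix of the same form on $N-1$ sites, in which $sJ_x$ and $(1-s)h_x$ have
exchanged roles. Its potential has i.i.d.\ steps distributed as $-\xi_0-\delta$.
The preceding argument applies to it (for $s=1$, use the product form of
\eqref{inverse}), and it gives
\begin{equation}
\label{count3}
 \EE\bigl[(n_s[0,e^{-L}]-2)^+\bigr]\leq CNL^{-2}e^{-c\bar\delta L}.
\end{equation}
This proves \eqref{count1}.

Let $\lambda_1$ be the smallest modulus of a level. By the symmetry of the levels,
\[
 n_s[e^{-3L},e^{-L}]\leq(n_s[0,e^{-L}]-2)^+
 +2\cdot\mathbf 1\{\lambda_1\geq e^{-3L}\}.
\]
If $s=1$, then $\lambda_1=0$. Otherwise $\lambda_1\leq e^{-V(N-1)}$ by
\eqref{depth}. Using \eqref{expmom} and $N\geq L^2$, we get
\[
 \PP[\lambda_1\geq e^{-3L}]\leq
 \exp\Bigl(3\theta L-\frac{(N-1)\theta^2}{2\gamma_1}\Bigr)\leq Ce^{-\theta L}.
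\]
Together with \eqref{count3} and $NL^{-2}\geq1$, this proves \eqref{count2}.
\end{proof}

\subsection{Valleys with a steep bottom}

Fix $A>3$ and $\epsilon\in(0,1)$, and put $\ell=\lfloor\Gamma^2\rfloor$. Let $\vv$
be the even, continuous, piecewise linear function on $[-2,2]$ with $\vv(0)=0$
and with slopes
\[
 2A\ \text{ on }[0,\epsilon/A],\qquad 3\ \text{ on }[\epsilon/A,1],\qquad
 -3\ \text{ on }[1,2].
\]
The block of sites $[k-2\ell,k+2\ell)$ is called \emph{good} if
\begin{equation}
\label{tube}
 \bigl|V^0(k+x)-V^0(k)-\Gamma\vv(x/\ell)\bigr|\leq\epsilon\Gamma/20
 \quad\text{for }|x|\leq2\ell,
\end{equation}
and if $J_x\wedge h_x\geq\Gamma^{-3/\epsilon_0}$ at all its sites.

\begin{lemma}
\label{l_good}
There is $p(\epsilon)>0$, independent of $A$, such that for
$\tau\geq\tau_0(A,\epsilon)$ a block is good with probability at least
$p(\epsilon)e^{-4A\epsilon/\sigma^2}$.
\end{lemma}

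\begin{proof}
By \eqref{moment}, the condition on $J_x\wedge h_x$ fails with probability
$O(1/\Gamma)$. The two halves of \eqref{tube} are independent. By Donsker's
theorem, the lower limit of the probability of each half is at least
\[
 P\Bigl[\max_{[0,2]}|\sigma\beta-\vv|<\frac{\epsilon}{20}\Bigr]
 \geq\exp\Bigl(-\frac1{2\sigma^2}\int_0^2\vv'(r)^2dr\Bigr)
 P\Bigl[\max_{[0,2]}|\sigma\beta|<\frac{\epsilon}{20}\Bigr],
\]
where $\beta$ is a standard Brownian motion. The inequality follows from the
Cameron--Martin formula, Jensen's inequality and the symmetry of the last event.
Finally, $\int_0^2(\vv')^2\leq4A\epsilon+18$.
\end{proof}

\section{Confinement in a good block}
\label{s_confine}

Keep $A$, $\epsilon$ and $\ell$ as above. Let $t_-$, $t_*$ and $t_+$ be the first
times at which $\delta(s(t))$ equals $-A\Gamma/\ell$, $0$ and $A\Gamma/\ell$. For
large $\tau$ these times exist, and $t_+-t_-\leq\Lambda\tau$. Choose
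$\lfloor N/(4\ell)\rfloor$ disjoint blocks in $[0,N)$.

\begin{proposition}
\label{p_confine}
For $\tau\geq\tau_0(A,\epsilon)$ and every environment,
$\|\Sigma(t_-)-\Sigma(t_+)\|_2^2$ is at least half the number of good blocks.
\end{proposition}

\begin{proof}
We shall find, in each good block, a unit vector $\phi$ supported by its vertices
such that
\begin{equation}
\label{goal}
 \bigl\|(\Sigma(t_-)-\Sigma(t_+))U(t_*)^*\phi\bigr\|\geq1-o(1).
\end{equation}
Here and below, $o(1)$ refers to $\tau\to\infty$ with $A$ and $\epsilon$ fixed. It
is uniform in $N$, in the schedule, in the block and in the environment. The
vectors $U(t_*)^*\phi$ from different blocks are orthonormal, so \eqref{goal}
implies the proposition.

Relabel the sites so that the block is centred at $0$, and set
\[
 M=\tau^{\epsilon/8},\qquad W=[-\ell,2\ell),\qquad B=[-\ell,0),\qquad
 B'=[\ell,2\ell).
\]
We identify an interval of sites with its set of vertices. In Steps 1--3 we take
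$t\in[t_-,t_*]$, so that $\delta=-a\Gamma/\ell$ with $a\in[0,A]$. Then $V(x)$ is
within $\epsilon\Gamma/20$ of $\Gamma\vv_a(x/\ell)$, where
$\vv_a(r)=\vv(r)-ar$. All the weights $w_m$ of the block are at least
$c\Gamma^{-3/\epsilon_0}$. Note that $M$ exceeds $\tau^{\epsilon/10}$ by more
than any power of $\Gamma$.

\medskip\noindent\emph{Step 1: an isolated pair of levels.}
Put $r_a=1$ if $a\leq3$, and $r_a=\epsilon/A$ otherwise. The function $\vv_a$ is
nonincreasing on $[-1,0]$ and on $[r_a,2]$, and nondecreasing on $[0,r_a]$.
Moreover $\vv_a(r_a)\geq\epsilon$, with equality for $a=A$.

Delete from $W$ the vertices $0$ and $2\lfloor r_a\ell\rfloor+1$. Three segments
remain. The outer two are intervals of sites, of depth at most
$\epsilon\Gamma/10$. The middle one runs from an odd vertex to an even one, and
on it $V$ decreases by at most $\epsilon\Gamma/10$. By \eqref{depth} and its
reflected form, the three inverses have norm less than $M$. By
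Lemma~\ref{l_delete}, $\sH_W$ has at most two eigenvalues in $[-1/M,1/M]$.

On the other hand, $D(W)\geq\epsilon\Gamma/2$, and
$D(W)\leq11\epsilon\Gamma/10$ when $a=A$. So \eqref{depth} shows that there are
exactly two such eigenvalues, say $\pm\lambda$, and that
\begin{equation}
\label{lambda}
 0<\lambda\leq M^{-4}\ \text{ on }[t_-,t_*],\qquad
 \lambda\geq\tau^{-2\epsilon}\ \text{ at time }t_- .
\end{equation}
The eigenvectors have the form $\phi_\pm=(u\pm v)/\sqrt2$, where $u$ and $v$ are
real unit vectors supported by the even and the odd vertices, respectively. We
choose them to depend smoothly on $s$, and denote $\partial_s$ by a prime.

Write $\phi=\phi_+$, and let $\Pi$ be the orthogonal projection on the span of
$u$ and $v$. We have $u'\perp u$ and $v'\perp v$, and the supports have different
parities, so $\Pi\phi'=0$. Thus no transition between $\phi_+$ and $\phi_-$ will
be induced, however small $\lambda$ is. The matrix $Q=\sH_W-\lambda+\Pi$ commutes
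with $\Pi$ and satisfies $\|Q^{-1}\|\leq2M$. Differentiating the eigenvalue
equation, we get
\begin{equation}
\label{phiprime}
 (\sH_W-\lambda)\phi'=(\lambda'-\sH_W')\phi,\qquad
 \phi'=-Q^{-1}(1-\Pi)\sH_W'\phi .
\end{equation}
Let $\chi=Q^{-1}\phi'$, so that $(\sH_W-\lambda)\chi=\phi'$. Since
$|\lambda'|\leq2$, \eqref{phiprime} shows that $\|\phi'\|$, $\|\Pi'\|$ and
$\|Q'\|$ are at most $CM$. Consequently,
\begin{equation}
\label{chi}
 \|\chi\|\leq CM^2,\qquad\|\chi'\|\leq CM^4 .
\end{equation}

\medskip\noindent\emph{Step 2: decay towards the ends of $W$.}
This is an estimate of Combes--Thomas type \cite{CT}, with the rate supplied by
the potential. Put $\eta=3\Gamma/(2\ell)$. The slope of $\vv_a$ is at most $-3$ on
$[-1,0]$ and on $[1,2]$. So \eqref{inverse} gives
\[
 |\sH_B^{-1}(m,n)|\leq\frac M{4\ell}\,e^{-\eta|m-n|}.
\]
As $B$ has $2\ell$ vertices and $\lambda M\leq1$, the Neumann series yields
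\begin{equation}
\label{green}
 |(\sH_B-\lambda)^{-1}(m,n)|\leq\frac M{2\ell}\,e^{-\eta|m-n|}.
\end{equation}
The same holds for $B'$.

Let $\rho(m)$ be the distance from the vertex $m$ to $W\setminus(B\cup B')$, and
put $\|f\|_*=\max_{m\in W}e^{\eta\rho(m)}|f(m)|$. Suppose that
$(\sH_W-\lambda)f=g$. If $e_m$ denotes a coordinate vector, then
\[
 f|_B=(\sH_B-\lambda)^{-1}\bigl(g|_B-w_{-1}f(0)e_{-1}\bigr),
\]
and there is a similar formula on $B'$. By \eqref{green},
\[
 \|f\|_*\leq M\bigl(\|g\|_*+\|f\|\bigr).
\]
Applying this to $\phi$, $\phi'$ and $\chi$ in turn, we obtain
$\|\phi\|_*\leq M$, $\|\phi'\|_*\leq CM^2$ and $\|\chi\|_*\leq CM^3$.

At both end vertices of $W$ we have $e^{-\eta\rho}=\tau^{-3}$. Extend our vectors
and $\sH_W$ by zero outside $W$. Then
\begin{equation}
\label{leak}
 \|(\sH-\sH_W)\phi\|\leq2M\tau^{-3},\qquad
 \|(\sH-\sH_W)\chi\|\leq CM^3\tau^{-3}.
\end{equation}

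\medskip\noindent\emph{Step 3: evolution.}
We use the standard first-order adiabatic correction \cite{Kato}. Let
$\vartheta(t)=\int_{t_-}^t\lambda$ and
$\psi=e^{-i\vartheta}(\phi+i\dot s\chi)$. Because $(\sH_W-\lambda)\chi=\phi'$,
\[
 i\dot\psi-\sH\psi=-e^{-i\vartheta}(\ddot s\chi+\dot s^2\chi')-(\sH-\sH_W)\psi .
\]
By \eqref{schedule}, \eqref{chi} and \eqref{leak}, the integral over $[t_-,t_*]$
of the norm of the right-hand side is at most $CM^4/\tau=o(1)$. Also,
$\|\dot s\chi\|=o(1)$. Duhamel's formula gives
\[
 U(t_-)^*\phi(t_-)=e^{-i\vartheta(t_*)}U(t_*)^*\phi(t_*)+o(1).
\]
At time $t_-$, \eqref{lambda} and \eqref{leak} show that
$\|(\sH-\lambda)\phi\|=o(\lambda)$. By the spectral theorem,
$(\sgn\sH)\phi=\phi+o(1)$ at that time. The same argument works for $\phi_-$, with
$-\lambda$ in place of $\lambda$. From now on all vectors are taken at time $t_*$,
and we have proved that
\begin{equation}
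\label{before}
 \Sigma(t_-)U(t_*)^*\phi_\pm=\pm U(t_*)^*\phi_\pm+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the mirror image.}
For $t\in[t_*,t_+]$ we have $\delta=a\Gamma/\ell$ with $a\in[0,A]$. Since $\vv$ is
even, the reflected potential $V(-x)$ is within $\epsilon\Gamma/20$ of
$\Gamma\vv_a(x/\ell)$. Steps 1--3 made no use of the direction of time, or of
which weights increase with $s$. So they apply to the mirror image
$\widetilde W$ of $W$ under $m\mapsto-m$, which also lies in the block. They give
vectors $\tilde\phi_\pm=(\tilde u\pm\tilde v)/\sqrt2$, with $\tilde u$ on the even
vertices and $\tilde v$ on the odd ones, such that
\begin{equation}
\label{after}
 \Sigma(t_+)U(t_*)^*\tilde\phi_\pm=\pm U(t_*)^*\tilde\phi_\pm+o(1).
\end{equation}

Let us compare the two pairs. Define $u_0(2x)=(-1)^xe^{-V(x)}$ for
$|x|\leq\ell/2$, let $u_0=0$ at all other vertices, and normalize $u_0$. Before
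normalization its norm is at least $1$. The vector $\sH_Wu_0$ vanishes except at
the two vertices just beyond the ends of this range, and
$V(\pm\lfloor\ell/2\rfloor)\geq\Gamma$. Hence $\|\sH_Wu_0\|\leq2/\tau$, and
$\|(1-\Pi)u_0\|\leq2M/\tau$. Since $u_0\perp v$, this means that
$u=\pm u_0+o(1)$. In the same way $\tilde u=\pm u_0+o(1)$, so
$|\langle u,\tilde u\rangle|=1-o(1)$.

Next, $\sH_Wv=\lambda u$ and $v(0)=0$ imply that $\sH_B(v|_B)=\lambda u|_B$. Hence
$\|v|_B\|\leq M\lambda=o(1)$. Thus, up to $o(1)$, the vector $v$ lives on the
positive vertices. By reflection, $\tilde v$ lives on the negative ones, and so
$\langle v,\tilde v\rangle=o(1)$.

It follows that $|\langle\tilde\phi_-,\phi_+\rangle|=\frac12+o(1)$. By
\eqref{before} and \eqref{after},
\[
 \bigl\langle U(t_*)^*\tilde\phi_-,\,
 (\Sigma(t_-)-\Sigma(t_+))U(t_*)^*\phi_+\bigr\rangle
 =2\langle\tilde\phi_-,\phi_+\rangle+o(1).
\]
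This proves \eqref{goal} with $\phi=\phi_+$.
\end{proof}

\section{Motion of the levels}
\label{s_levels}

In this section a prime denotes $\partial_\delta$. Let $\lambda_j$ be the levels,
and let the indices $j,k$ refer to a real orthonormal eigenbasis of $\sH$. For
$y>0$, define
\[
 q(\delta,y):=\sum_{j,k}\frac{y}{\lambda_j^2+y^2}\,\frac{y}{\lambda_k^2+y^2}\,
 (\sH'_{jk})^2 .
\]
This quantity controls the speed, on a logarithmic scale, of the levels of size
about $y$, together with their mixing. Its integral has a bound that depends
neither on $y$ nor on the environment. The proof uses the imaginary gauge
transformation \cite{HN} and the monomer--dimer expansion \cite{HL}.

\begin{lemma}
\label{l_sumrule}
For every environment and every $y>0$, we have
$\int_\R q(\delta,y)\,d\delta\leq3N$.
\end{lemma}

\begin{proof}
Since $s'=s(1-s)$, the derivative $(\ln w_m)'$ equals $-s$ for even $m$ and $1-s$
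for odd $m$. Let $\sK$ be the diagonal matrix with the entry $x-s/2$ at the vertex
$2x$ and the entry $-x-s/2$ at the vertex $2x+1$. Then
\[
 \sH'=\sK\sH+\sH\sK,\qquad\text{so that}\quad
 \sH'_{jk}=(\lambda_j+\lambda_k)\sK_{jk}.
\]
Put $\sG=(\sH-iy)^{-1}$ and $\Phi(\delta)=\ln|\det(\sH-iy)|$. We have
\[
 \Phi'=\re\tr(\sH'\sG)=2\re\tr(\sK\sH\sG).
\]
Moreover, $\sK'=-s(1-s)/2$, and $\sH\sG=1+iy\sG$ has derivative
$-iy\sG\sH'\sG$. Therefore
\begin{align}
 \Phi''&=-s(1-s)\re\tr(\sH\sG)-2\re\sum_{j,k}
 \frac{iy(\lambda_j+\lambda_k)\sK_{jk}^2}{(\lambda_j-iy)(\lambda_k-iy)}\notag\\
 &=-s(1-s)\sum_j\frac{\lambda_j^2}{\lambda_j^2+y^2}+2q(\delta,y).
 \label{second}
\end{align}

On the other hand, the three-term recursion for the determinant gives
\[
 e^{\Phi}=\sum_{\mathfrak m}y^{2N-2|\mathfrak m|}\prod_{m\in\mathfrak m}w_m^2,
\]
where $\mathfrak m$ runs over the sets of disjoint edges $\{m,m+1\}$, each edge
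being labelled by $m$. All the terms are positive, and their logarithmic
derivatives are at most $2N$ in modulus. Hence $|\Phi'|\leq2N$. Since
$\int s(1-s)\,d\delta=1$, integrating \eqref{second} gives $2\int q\leq4N+2N$.
\end{proof}

We now combine the sum rule with the count of valleys.

\begin{proposition}
\label{p_flux}
There are $\gamma_4,\gamma_5>0$ with the following property. Let $A\geq0$,
$\tau\geq\tau_0(A)$ and $N\geq\Gamma^2$. If $|\delta(s(t))|\geq A/\Gamma$ for all
$t\in[t_1,t_2]$, then
\[
 \EE\|\Sigma(t_1)-\Sigma(t_2)\|_2^2
 \leq\gamma_4\bigl(1+N\Gamma^{-2}e^{-\gamma_5A}\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a threshold.}
Let $\mathcal D=\{\delta:A/\Gamma\leq|\delta|\leq\Gamma\}$ and
$\nu(\delta,y)=n_s[y/2,3y]$. Let $y$ run over the powers of $2$ in
$[\tau^{-1/10},\tau^{-1/20}]$. There are at least $c\Gamma$ of them, and each
level is counted by $\nu$ for at most three. Define $L$ by
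$e^{-L}=3\tau^{-1/20}$. Then $\sum_y\nu(\delta,y)\leq3n_s[e^{-3L},e^{-L}]$, and
\eqref{count2} gives
\[
 \sum_y\EE\int_{\mathcal D}\nu(\delta,y)\,d\delta
 \leq\frac{CN}{\Gamma^2}\int_{\mathcal D}e^{-c\bar\delta\Gamma}d\delta
 \leq CN\Gamma^{-3}e^{-cA}.
\]
So we can fix a nonrandom $y$ in this range such that
\begin{equation}
\label{threshold}
 \EE\int_{\mathcal D}\nu(\delta,y)\,d\delta\leq CN\Gamma^{-4}e^{-cA}.
\end{equation}

Fix a smooth, odd, nondecreasing function $f$ with $f=0$ on $[0,1]$ and $f=1$ on
$[2,\infty)$. Put
\[
 \sF(t)=f\bigl(\sH(s(t))/y\bigr),\qquad
 \Delta=(U^*\sF U)(t_2)-(U^*\sF U)(t_1).
\]
We have $\|\sgn\sH-\sF\|_2^2\leq n_s[0,2y]$. By \eqref{count1}, at the times $t_1$
and $t_2$ this has mean at most $2+CN\Gamma^{-2}e^{-cA}$. It remains to bound
$\EE\|\Delta\|_2^2$.

\medskip\noindent\emph{Step 2: averaging in time.}
The derivative of $f$ is smooth and compactly supported. Writing it as a Fourier
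integral and using Duhamel's formula, we get
\begin{equation}
\label{Fder}
 \|\dot\sF\|\leq\frac{C\dot s}y,\qquad
 \|\ddot\sF\|\leq C\Bigl(\frac{\dot s^2}{y^2}+\frac{|\ddot s|}y\Bigr).
\end{equation}
As in adiabatic theorems without a gap \cite{AE}, we solve a commutator equation
approximately. With $T=\tau^{1/3}$ and $\sH=\sH(s(t))$, set
\[
 \sR=\int_0^T\Bigl(1-\frac rT\Bigr)e^{ir\sH}\dot\sF e^{-ir\sH}dr,\qquad
 \overline\sF=\frac1T\int_0^Te^{ir\sH}\dot\sF e^{-ir\sH}dr .
\]
Integration by parts gives $i[\sH,\sR]=\overline\sF-\dot\sF$. As $\sF$ commutes
with $\sH$,
\[
 \frac d{dt}\,U^*(\sF+\sR)U=U^*(\overline\sF+\dot\sR)U .
\]
We have $\|\sR\|\leq T\|\dot\sF\|$ and
$\|\dot\sR\|\leq T\|\ddot\sF\|+CT^2\dot s\|\dot\sF\|$. By \eqref{schedule} and
\eqref{Fder},
\[
 \max_t\|\sR\|+\int_0^{t_f}\|\dot\sR\|\,dt
 \leq C\Bigl(\frac T{\tau y^2}+\frac{T^2}{\tau y}\Bigr)\leq C\tau^{-1/5}.
\]
The times at which $s\notin[y^2,1-y^2]$ contribute at most $Cy\leq C\tau^{-1/20}$
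to $\int\|\overline\sF\|\,dt$, by \eqref{Fder}. Let $\mathcal T$ be the set of the
other times in $[t_1,t_2]$. On $\mathcal T$ we have $\delta\in\mathcal D$, and
\begin{equation}
\label{averaged}
 \Bigl\|\Delta-\int_{\mathcal T}U^*\overline\sF U\,dt\Bigr\|\leq C\tau^{-1/20}.
\end{equation}

\medskip\noindent\emph{Step 3: the averaged derivative.}
In the eigenbasis of $\sH$,
\[
 \dot\sF_{jk}=\frac{f(\lambda_j/y)-f(\lambda_k/y)}{\lambda_j-\lambda_k}\,
 \dot\delta\,\sH'_{jk},\qquad
 |\overline\sF_{jk}|\leq\Bigl(1\wedge\frac2{T|\lambda_j-\lambda_k|}\Bigr)
 |\dot\sF_{jk}|,
\]
where the quotient is read as a derivative if $\lambda_j=\lambda_k$. The quotient
is at most $C/y$ in modulus.

Let $P$ be the spectral projection of $\sH$ on $\{y/2\leq|\lambda|\leq3y\}$. Its
rank is $\nu(\delta,y)$. If $\lambda_j$ or $\lambda_k$ lies outside this set, then
either the quotient vanishes or $|\lambda_j-\lambda_k|\geq y/2$. Hence
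\begin{equation}
\label{far}
 \|\overline\sF-P\overline\sF P\|_2\leq\frac C{Ty}\,\|\dot\sF\|_2
 \leq C\sqrt N\,\tau^{-2/15}\,\dot s .
\end{equation}
For the levels inside the set, $y/(\lambda_j^2+y^2)\geq1/(10y)$. So
$\|P\overline\sF P\|_2^2\leq C\dot\delta^2q(\delta,y)$, and therefore
\begin{equation}
\label{near}
 \|P\overline\sF P\|_1\leq C\dot\delta\sqrt{\nu(\delta,y)\,q(\delta,y)} .
\end{equation}

Write $\Delta=\Delta_1+\Delta_2$, with
$\Delta_1=\int_{\mathcal T}U^*P\overline\sF PU\,dt$. By \eqref{averaged} and
\eqref{far}, $\|\Delta_2\|_2\leq C\sqrt N\tau^{-1/20}$. Since $\delta$ is monotone
in $t$, \eqref{near}, the Cauchy--Schwarz inequality and Lemma~\ref{l_sumrule}
give
\[
 \|\Delta_1\|_1\leq C\int_{\mathcal D}\sqrt{\nu q}\,d\delta
 \leq C\sqrt N\Bigl(\int_{\mathcal D}\nu\,d\delta\Bigr)^{1/2}.
\]
Finally, $\Delta$ is Hermitian and $\|\Delta\|\leq2$, so
\[
 \|\Delta\|_2^2=\tr(\Delta\Delta_1)+\tr(\Delta\Delta_2)
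 \leq2\|\Delta_1\|_1+2\sqrt{2N}\,\|\Delta_2\|_2 .
\]
Taking expectations and using \eqref{threshold}, we conclude that
\[
 \EE\|\Delta\|_2^2\leq CN\Gamma^{-2}e^{-cA}+CN\tau^{-1/20}.
\]
For $\tau\geq\tau_0(A)$ the last term is absorbed by the first.
\end{proof}

\section{Mean number of kinks}
\label{s_mean}

Before proving Theorem~\ref{t_mean}, we describe informally how the estimates fit
together. A level is too slow to follow the schedule when it comes from a rise or
a fall of the potential of order $\Gamma$. Stretches with such a rise and such a
fall side by side are common only while $|\delta|$ is of order $1/\Gamma$, and
then their width is of order $\Gamma^2$. The mode at the bottom of such a well is
paired with the right rim before the critical point, and it should be paired with
the left rim afterwards. It has no time to change partners, which leaves an
excitation.

The danger for the lower bound is that this excitation may be removed later. The
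steep bottom of a good block protects it as long as $|\delta|\leq A/\Gamma$, at a
cost in probability of order $e^{-C\epsilon A}$. The whole remainder of the
schedule affects a density of modes of order at most $e^{-\gamma_5A}\Gamma^{-2}$.
Since $\epsilon$ can be small, most of the protected excitations survive.

\subsection{Upper bound}

Apply Proposition~\ref{p_flux} with $A=0$, $t_1=0$ and $t_2=t_f$. By
Lemma~\ref{l_reduction}, for $N\geq\Gamma^2$,
\[
 8\,\EE[\NN]\leq\gamma_4(1+N\Gamma^{-2})\leq2\gamma_4N\Gamma^{-2}.
\]

\subsection{Lower bound}

Fix $\epsilon\in(0,1)$ with $\epsilon<\gamma_5\sigma^2/4$. Let $A>3$,
$\tau\geq\tau_0(A,\epsilon)$ and $N\geq4\Gamma^2$. The quantity
\[
 \varrho(t,t'):=\bigl(\EE\|\Sigma(t)-\Sigma(t')\|_2^2\bigr)^{1/2}
\]
satisfies the triangle inequality. There are at least $N/(8\Gamma^2)$ blocks, so
Lemma~\ref{l_good} and Proposition~\ref{p_confine} give
\[
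 \varrho(t_-,t_+)\geq\frac{\sqrt{p(\epsilon)}}4\,e^{-2A\epsilon/\sigma^2}\,
 \frac{\sqrt N}\Gamma .
\]
On $[0,t_-]$ and on $[t_+,t_f]$ we have $|\delta|\geq A\Gamma/\ell\geq A/\Gamma$.
Hence, by Proposition~\ref{p_flux},
\[
 \varrho(0,t_-)+\varrho(t_+,t_f)\leq2\sqrt{\gamma_4}
 \Bigl(1+e^{-\gamma_5A/2}\,\frac{\sqrt N}\Gamma\Bigr).
\]
Since $2\epsilon/\sigma^2<\gamma_5/2$, we can now fix $A$ so large that
\[
 \frac{\sqrt{p(\epsilon)}}4\,e^{-2A\epsilon/\sigma^2}
 >2\sqrt{\gamma_4}\,e^{-\gamma_5A/2}.
\]
With this choice, Lemma~\ref{l_reduction} yields
\[
 \bigl(8\,\EE[\NN]+2\bigr)^{1/2}=\varrho(0,t_f)
 \geq c\,\frac{\sqrt N}\Gamma-2\sqrt{\gamma_4}.
\]
If $\gamma_0$ is large enough, this implies
$\EE[\NN]\geq N/(\gamma_0\Gamma^2)$ for all $N\geq\gamma_0\Gamma^2$.
Theorem~\ref{t_mean} is proved. \qed

\section{Almost sure density and residual energy}
\label{s_as}

\subsection{Proof of Theorem~\ref{t_as}}

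Fix the schedule, and write $\sH_0=\sH(s(0))$ and $U=U(t_f)$. By the proof of
Lemma~\ref{l_reduction},
\begin{equation}
\label{trace}
 \NN=\frac{N-1}2-\frac14\tr\bigl(U(\sgn\sH_0)U^*\sgn\sH(1)\bigr).
\end{equation}
Consider the matrix $\sgn\sH(1)$, the polynomials in $\sH_0$, and the truncations
of the Dyson series for $U$ and $U^*$. Any product of these is a band matrix with
bounded entries. Away from the two ends, its diagonal entries are shifts of fixed
functions of finitely many $(J_x,h_x)$. By the ergodic theorem, its trace divided
by $N$ converges to a constant, a.s.\ and in $L^1$.

The Dyson series converges in operator norm, uniformly in $N$ and $\omega$. So do
the Weierstrass approximations to any continuous function of $\sH_0$. Hence the
trace in \eqref{trace}, divided by $N$, converges to a constant when $\sgn\sH_0$
is replaced by $f(\sH_0/y)$, with $f$ as in Section~\ref{s_levels} and $y>0$
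fixed. The replacement changes this normalized trace by at most
\[
 \frac1N\,n_{s(0)}[0,2y]\leq\frac1N\tr\Bigl(1-f\bigl(\sH_0/(2y)\bigr)^2\Bigr)
 \leq\frac1N\,n_{s(0)}[0,4y].
\]
The middle term also converges to a constant, a.s.\ and in $L^1$. By
\eqref{count1}, that constant is $O((\ln y)^{-2})$ as $y\to0$. Letting $y\to0$
along a sequence, we see that $\NN/N$ converges a.s.\ to a constant $d$. Since
$0\leq\NN/N\leq1$, we have $d=\lim_N\EE[\NN]/N$, and Theorem~\ref{t_mean} gives
the bounds on $d$. \qed

\subsection{Proof of Corollary~\ref{c_energy}}

As $J_x\leq1$ and $0\leq k_x\leq1$, for every $u>0$,
\[
 u\bigl(\NN-\card\{x\in[0,N):J_x\leq u\}\bigr)\leq\mathcal E\leq\NN .
\]
Take $u=c\,\Gamma^{-2/\mu}$, with $c$ so small that
$\PP[J_0\leq u]\leq1/(2\gamma_0\Gamma^2)$, and apply Theorem~\ref{t_mean}. If
$J_0$ is bounded away from $0$, take instead a fixed $u$ below its support. \qed

\end{document}
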